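\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\myspan}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two-step Anosov Lie algebras]{A Short Proof of Payne's
Classification of Two-Step Anosov Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 22E25, 37D20}

\begin{abstract}
An Anosov automorphism of a two-step nilpotent Lie algebra determines a
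graph on its eigenvalues. We show that this graph gives a presentation of
the complexified Lie algebra when there are at most five generators, and
also when the Galois group is doubly transitive. Counting edges then
yields an elementary proof of Payne's classification in these cases.
\end{abstract}

\keywords{Anosov automorphism, Anosov Lie algebra, nilpotent Lie algebra,
Galois group, graph}

\maketitle

\section{Introduction}\label{introduction}

\subsection{Anosov Lie algebras}
A diffeomorphism of a compact manifold is \emph{Anosov} when the tangent
bundle is the sum of two invariant subbundles, one uniformly contracted
and the other uniformly expanded. Such maps can be built on nilmanifolds
from automorphisms of Lie algebras (\cite{smale}). Call a linear map
\emph{hyperbolic} if none of its eigenvalues lies on the unit circle. A
hyperbolic automorphism of a real Lie algebra $\frakn$ is \emph{Anosov} if
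its matrix is in $GL_N(\Z)$ for some basis with rational structure
constants, and $\frakn$ is \emph{Anosov} if it has such an automorphism.

Auslander and Scheuneman described Anosov Lie algebras as quotients of
free nilpotent Lie algebras (\cite{as}). Dani and Mainkar studied the
two-step Lie algebras defined by graphs (\cite{dm}). Lauret and Will
classified Anosov Lie algebras of dimension at most eight (\cite{lw}).
Payne related the possible quotients to the Galois group of the
eigenvalues, and used this to classify the two-step Anosov Lie algebras on
at most five generators (\cite{payne}). More recently, Der\'e gave a
general construction by Galois descent (\cite{dere}), and Der\'e and
Witdouck determined which rational forms of a graph Lie algebra are Anosov
(\cite{dw}).

\subsection{Summary of results}
We give a new proof of the main theorem of \cite{payne}, which is
Theorem 1.1 there. (Our references follow the numbering of the 2008 arXiv
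version.) The terms in the statement are recalled in
Section~\ref{preliminaries}.

\begin{thm}[Payne]\label{main}
Let $f$ be an Anosov automorphism of a two-step nilpotent Lie algebra
$\frakn$ of type $(n_1,n_2)$. Let $(p_1,p_2)$ be the associated
polynomials, and let $G$ be the Galois group of $p_1$.
\begin{enumerate}
\item\label{lowdim} If $n_1\in\{3,4,5\}$, then $\frakn$ is isomorphic to
one of the ten Lie algebras in Table~\ref{list}. All ten are Anosov.
\item\label{twotrans} If $p_1$ is irreducible and $G$ is doubly transitive
on its roots, then $\frakn$ is isomorphic to the free two-step nilpotent
Lie algebra $\frakf_{n_1,2}$.
\end{enumerate}
\end{thm}

The proof runs as follows. Join two roots of $p_1$ by an edge if their
product is an eigenvalue of $f$ on $[\frakn,\frakn]$. Under either
hypothesis, different edges give different products, and so the graph
tells us all the relations of $\frakn\otimes\C$. Conjugate roots have the
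same number of neighbors. On five or fewer vertices this leaves very few
graphs, and the action of complex conjugation on the graph identifies
$\frakn$ itself.

The argument in \cite{payne}, the only earlier proof of the whole theorem
that we know, first reduces to semisimple automorphisms and decomposes a
free nilpotent Lie algebra under a Galois action. It controls
multiplicative relations among the roots by representation theory. It
then goes through the transitive groups of degree at most five, using the
resolvent cubic for irreducible quartics and Dirichlet's unit theorem for
products of quadratics. We need none of these steps, and we never
determine $G$. Our proof uses only linear algebra and the first facts of
Galois theory.

Several ingredients have earlier sources. Payne draws roots as vertices
and their products as edges to visualize a dihedral action
(\cite[Example 4.7]{payne}). Describing the forms of a graph Lie algebra
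by Galois actions on the graph is the method of \cite{dw}, where the
graph is given in advance. For irreducible $p_1$ that is quintic or has
doubly transitive group, Lemma~\ref{distinct} also follows from the
stronger result \cite[Proposition 3.6]{payne}. Averaging a relation among
conjugates over a group of automorphisms is a standard device; for the
general theory of such relations see \cite{smyth} and \cite{dixon}. Our
contribution is the direct reduction to a graph, with a short proof of
that lemma, and the replacement of the group-by-group analysis by a count
of edges.

Section~\ref{preliminaries} fixes notation. In
Section~\ref{graph-section} we define the graph and show that it
determines the relations. In Section~\ref{low} we list the possibilities
for three, four and five generators and realize each of them.
Section~\ref{summary} assembles the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{preliminaries}

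\subsection{Two-step nilpotent Lie algebras}
Let $\frakn$ be a real two-step nilpotent Lie algebra, so that
$W=[\frakn,\frakn]$ is central and nonzero. Put $V=\frakn/W$. The
\emph{type} of $\frakn$ is $(n_1,n_2)=(\dim V,\dim W)$, and we write $n$
for $n_1$. The free two-step nilpotent Lie algebra on $n$ generators is
$\frakf_{n,2}=V\oplus\Lambda^2V$, with $[v,w]=v\wedge w$ for $v,w\in V$.
The bracket of $\frakn$ induces a surjection $\Lambda^2V\to W$. If
$\fraki$ is its kernel, then
\[ \frakn\cong\frakf_{n,2}/\fraki . \]
We denote complexification by a subscript $\C$.

\subsection{Anosov automorphisms and their polynomials}
Let $f$ be an Anosov automorphism of $\frakn$, not necessarily semisimple,
and let $A$ be the map it induces on $V$. The \emph{associated
polynomials} $p_1$ and $p_2$ are the characteristic polynomials of $A$ and
$\Lambda^2A$. Let $q$ be the characteristic polynomial of $f|_W$. The
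surjection $\Lambda^2V\to W$ intertwines $\Lambda^2A$ and $f|_W$, so $q$
divides $p_2$.

Since $W$ is a rational subspace, $p_1$ and $q$ have rational
coefficients. Their product is the characteristic polynomial of $f$. By
Gauss's lemma, every monic irreducible factor of $p_1$ over $\Q$ therefore
has constant term $\pm1$. No factor is linear, as $f$ is hyperbolic.

Write $p_1$ as a product of irreducibles, with repetitions if necessary,
and list its roots $\alpha_1,\dots,\alpha_n$ factor by factor. This divides
$\{1,\dots,n\}$ into \emph{blocks}, each of size at least two. The Galois
group $G$ of $p_1$ acts transitively on each block by the rule
$\sigma(\alpha_i)=\alpha_{\sigma i}$. The numbers $\ell_i=\log|\alpha_i|$
satisfy
\begin{equation}\label{logs}
\ell_i\ne0\ \text{ for all } i,\qquad
\sum_{i\in B}\ell_i=0\ \text{ for every block } B .
\end{equation}
For $3\le n\le 5$, either there is a single block or the block sizes are
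$(2,2)$ or $(2,3)$. In the last case we take the blocks to be $\{1,2\}$
and $\{3,4,5\}$.

Let $\tau\in G$ be complex conjugation; then $\ell_{\tau i}=\ell_i$. Fix a
basis $z_1,\dots,z_n$ of $V_\C$ such that $z_i$ is a generalized
eigenvector of $A$ for $\alpha_i$ and $\overline{z_i}=z_{\tau i}$. To get
one, take real bases for the generalized eigenspaces of the real
eigenvalues, and conjugate bases for those of each conjugate pair.

\section{The graph associated to an automorphism}\label{graph-section}

\subsection{Definition of the graph}
We write $ij$ for a pair $\{i,j\}$ of distinct indices and call
$\alpha_i\alpha_j$ its \emph{label}. The labels are the roots of $p_2$.

\begin{definition}
The graph $\Gamma$ of $f$ has vertices $1,\dots,n$. Its edges are the
pairs whose label is a root of $q$.
\end{definition}

The graph has three immediate properties.
\begin{enumerate}
\item[(a)] It has an edge, because $q$ is a nonconstant factor of $p_2$.
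\item[(b)] The group $G$ acts on $\Gamma$ by automorphisms, because $q$ is
rational. In particular, vertices in the same block have the same degree.
\item[(c)] If $ij$ is an edge, then $\ell_i+\ell_j\ne0$, because $f|_W$ is
hyperbolic. In particular, a block of size two is never an edge.
\end{enumerate}

\subsection{Products of roots}
The next lemma is the arithmetic part of the proof.

\begin{lemma}\label{distinct}
Suppose that $n\le5$, or that $p_1$ is irreducible and $G$ is doubly
transitive on its roots. Then different edges of $\Gamma$ have different
labels.
\end{lemma}

\begin{proof}
Let $ab$ and $cd$ be different edges with the same label. Suppose they
share a vertex, say $a=c$. Then $\alpha_b=\alpha_d$, so $p_1$ has a
repeated factor. This forces the block sizes to be $(2,2)$, with $b$ and
$d$ in different blocks. But then $ab$ or $ad$ is a block, contrary
to~(c).

So $a,b,c,d$ are distinct, and $n\ge4$. Applying $G$ to
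$\alpha_a\alpha_b=\alpha_c\alpha_d$ gives
\begin{equation}\label{relation}
\ell_{\sigma a}+\ell_{\sigma b}=\ell_{\sigma c}+\ell_{\sigma d}
\qquad\text{for all }\sigma\in G .
\end{equation}
We may average this over any subgroup $H$ of $G$. If $m_i$ denotes the
mean of the $\ell_j$ as $j$ runs through the $H$-orbit of $i$, the result
is
\begin{equation}\label{average}
m_a+m_b=m_c+m_d .
\end{equation}

\emph{The doubly transitive case.} Let $H$ be the stabilizer of $a$. By
\eqref{logs}, $m_a=\ell_a$ and $m_b=m_c=m_d=-\ell_a/(n-1)$. Now
\eqref{average} gives $\ell_a=0$, a contradiction.

\emph{Four vertices.} The two sides of \eqref{relation} add up to zero.
Hence $\ell_a+\ell_b=0$, contrary to~(c).

\emph{Five vertices in one block.} Let $e$ be the fifth vertex. By
\eqref{logs} and \eqref{relation},
\[ \ell_{\sigma e}=-2(\ell_{\sigma a}+\ell_{\sigma b})
\qquad\text{for all }\sigma\in G . \]
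Every vertex is of the form $\sigma e$. So the subgroup $L$ of $\R$
generated by $\ell_1,\dots,\ell_5$ satisfies $L=2L$. This is impossible,
since $L\cong\Z^k$ for some $k\ge1$.

\emph{Five vertices in two blocks.} Here $G<S_2\times S_3$ has order
divisible by three, so it contains $H=\langle(3\,4\,5)\rangle$. For this
subgroup,
\[ (m_1,\dots,m_5)=(\ell_1,-\ell_1,0,0,0). \]
As $12$ is not an edge, an edge $ij$ has $m_i+m_j$ equal to $\ell_1$,
$-\ell_1$ or $0$ according as it contains $1$, contains $2$, or lies in
$\{3,4,5\}$. By \eqref{average}, the edges $ab$ and $cd$ are of the same
kind. But two edges of the same kind share a vertex.
\end{proof}

\subsection{Generators and relations}
We can now read the ideal $\fraki$ from the graph.

\begin{proposition}\label{presentation}
Under either hypothesis of Lemma~\ref{distinct},
\[ \fraki_\C=\myspan_\C\{\,z_i\wedge z_j : ij
\text{ is not an edge of }\Gamma\,\}. \]
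In particular, if $\Gamma$ is complete, then $\frakn\cong\frakf_{n,2}$.
\end{proposition}

\begin{proof}
For $\mu\in\C$, let $W_\mu\subset W_\C$ be the generalized
$\mu$-eigenspace of $f$. It is nonzero exactly when $q(\mu)=0$. The vector
$z_i\wedge z_j$ is a generalized eigenvector of $\Lambda^2A$ for
$\alpha_i\alpha_j$, so its image $[z_i,z_j]$ lies in
$W_{\alpha_i\alpha_j}$. These images span $W_\C$. Hence each $W_\mu$ is
spanned by the brackets of the pairs with label $\mu$.

If $ij$ is not an edge, it follows that $[z_i,z_j]=0$. If $ij$ is an edge,
no other pair has its label, by Lemma~\ref{distinct}. So $[z_i,z_j]$ alone
spans the nonzero space $W_{\alpha_i\alpha_j}$. The brackets of the edges
are thus nonzero and lie in different generalized eigenspaces, so they are
linearly independent.
\end{proof}

\section{Anosov automorphisms in low dimensions}\label{low}

We begin by naming the ideals that occur.

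\begin{definition}\label{ideals}
A decomposition $V=E\oplus F$ with $\dim E=2$ gives
\[ \Lambda^2V=\Lambda^2E\oplus(E\wedge F)\oplus\Lambda^2F . \]
When $n=5$ we need two further subspaces of $\Lambda^2V$. Given a basis of
$V$ written as $(x_k)_{k\in\Z/5\Z}$, put
\[ \frakp=\myspan_\R\{x_k\wedge x_{k+1}:k\in\Z/5\Z\}. \]
Given a basis written as $x_0,x_1,y_1,x_2,y_2$, let $\frakp'$ be the span
of
\[ x_0\wedge x_1,\quad x_0\wedge y_1,\quad
x_1\wedge x_2-y_1\wedge y_2,\quad x_1\wedge y_2+y_1\wedge x_2,\quad
x_2\wedge y_2 . \]
\end{definition}

The choice of decomposition or basis does not affect the isomorphism
classes of the quotients in Table~\ref{list}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
type & ideal $\fraki$ & graph $\Gamma$\\ \hline\hline
$(3,3)$ & $0$ & $K_3$\\ \hline\hline
$(4,6)$ & $0$ & $K_4$\\ \hline
$(4,4)$ & $\Lambda^2E\oplus\Lambda^2F$ & $K_{2,2}$\\ \hline
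$(4,2)$ & $E\wedge F$ & two disjoint edges\\ \hline\hline
$(5,10)$ & $0$ & $K_5$\\ \hline
$(5,9)$ & $\Lambda^2E$ & $K_5$ with one edge removed\\ \hline
$(5,6)$ & $\Lambda^2E\oplus\Lambda^2F$ & $K_{2,3}$\\ \hline
$(5,5)$ & $\frakp$ & pentagon\\ \hline
$(5,5)$ & $\frakp'$ & pentagon\\ \hline
$(5,3)$ & $\Lambda^2E\oplus(E\wedge F)$ & $K_3$ and two isolated
vertices\\ \hline
\end{tabular}
\bigskip
\caption{The Lie algebras $\frakf_{n_1,2}/\fraki$ of
Theorem~\ref{main}.}\label{list}
\end{table}

\begin{remark}
These are the Lie algebras of \cite[Table 3]{payne}, in the same order.
The ideals $\frakp$ and $\frakp'$ are those found in
\cite[Example 5.2]{payne} for real and nonreal eigenvalues. In the arXiv
version of that table, the ideals for types $(5,6)$ and $(5,3)$ are
interchanged; we follow \cite[Definition 7.6]{payne}.
\end{remark}

\subsection{When $p_1$ is a cubic or a quartic}

\begin{proposition}\label{three-four}
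If $n=3$ or $n=4$, then $\fraki$ is one of the ideals in
Table~\ref{list}.
\end{proposition}

\begin{proof}
The graph $\Gamma$ is regular. If there is one block, this is~(b). If
there are two, then every edge joins them by~(c), and so every vertex lies
on exactly half of the edges by~(b).

If $\Gamma$ is complete, then $\fraki=0$. Otherwise, by regularity
and~(a), $n=4$ and $\Gamma$ has degree one or two. We may then renumber the
vertices so that either $\Gamma$ or its complement has just the two edges
$12$ and $34$.

The automorphism $\tau$ preserves or exchanges these two pairs. Suppose it
exchanges them, say $\tau 1=3$ and $\tau 2=4$. Then $\ell_1=\ell_3$ and
$\ell_2=\ell_4$, and \eqref{logs} gives
$\ell_1+\ell_2=\ell_1+\ell_4=0$. This contradicts~(c), because one of $12$
and $14$ is an edge.

So $\tau$ preserves both pairs. Therefore $\myspan_\C\{z_1,z_2\}$ and
$\myspan_\C\{z_3,z_4\}$ are the complexifications of real planes $E$ and
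$F$. By Proposition~\ref{presentation}, $\fraki$ is $E\wedge F$ or
$\Lambda^2E\oplus\Lambda^2F$.
\end{proof}

\subsection{When $p_1$ is a quintic}

\begin{proposition}\label{five}
If $n=5$, then $\fraki$ is one of the ideals in Table~\ref{list}. If $p_1$
is irreducible and $\fraki\neq0$, then $\fraki=\frakp$ when all roots of
$p_1$ are real, and $\fraki=\frakp'$ otherwise.
\end{proposition}

\begin{proof}
Suppose first that the blocks are $\{1,2\}$ and $\{3,4,5\}$. They are
preserved by $\tau$, so they determine a real decomposition $V=E\oplus F$.
The pair $12$ is not an edge. The three pairs in $\{3,4,5\}$ are permuted
transitively by $G$, so all or none of them are edges. Since $G$ is
transitive on each block, the number of edges joining the blocks is
divisible by both $2$ and $3$. Thus all or none of the six joining pairs
are edges. By (a) and Proposition~\ref{presentation}, $\fraki$ is
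$\Lambda^2E$, $\Lambda^2E\oplus\Lambda^2F$ or
$\Lambda^2E\oplus(E\wedge F)$.

Now suppose that there is one block. Then $\Gamma$ is regular on five
vertices, so its degree is even. If the degree is four, then $\fraki=0$.
If it is two, the complement of $\Gamma$ is a pentagon. Index its vertices
cyclically by $\Z/5\Z$, so that $\fraki_\C$ is spanned by the vectors
$z_k\wedge z_{k+1}$.

As $\tau$ is a symmetry of this pentagon and $\tau^2=1$, it is the
identity or a reflection. If it is the identity, the $z_k$ are real and
$\fraki=\frakp$. If it is a reflection, shift the indices so that
$\overline{z_k}=z_{-k}$, and write $z_0=x_0$, $z_1=x_1+iy_1$ and
$z_2=x_2+iy_2$. Then $\fraki$ is spanned by the real and imaginary parts
of $z_0\wedge z_1$, $z_1\wedge z_2$ and $z_2\wedge\overline{z_2}$. That
is, $\fraki=\frakp'$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{existence}
Every Lie algebra in Table~\ref{list} is Anosov.
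\end{proposition}

\begin{proof}
We use the two-step case of the construction in \cite{as}. Let
$A\in GL_n(\Z)$ be hyperbolic. Let $\fraki$ be a proper rational
$\Lambda^2A$-invariant subspace of $\Lambda^2\R^n$ such that $\Lambda^2A$
is hyperbolic on the quotient $W$. The image of $\Lambda^2\Z^n$ is a
lattice in $W$, which $\Lambda^2A$ maps onto itself. A basis of this
lattice, together with one of $\Z^n$, shows that $A\oplus\Lambda^2A$
induces an Anosov automorphism of $\frakf_{n,2}/\fraki$. It remains to
choose $A$.

For $m\ge2$, let $A_m$ be the companion matrix of $x^m-3x^{m-1}-1$. By
Rouch\'e's theorem, it has $m-1$ eigenvalues inside the unit circle. Its
determinant is $\pm1$, so the last eigenvalue lies outside. When $m\ge3$,
the map $\Lambda^2A_m$ is hyperbolic too: for any two eigenvalues, either
both are inside the circle or all the others are.

\emph{The free algebras.} Take $A=A_n$ and $\fraki=0$.

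\emph{Types $(4,4)$, $(5,9)$, $(5,6)$ and $(5,3)$.} Take
$A=A_2^k\oplus A_{n-2}$ on $E\oplus F=\R^2\oplus\R^{n-2}$. The subspaces
$\Lambda^2E$, $E\wedge F$ and $\Lambda^2F$ are rational and invariant. The
map $\Lambda^2A$ is hyperbolic on $E\wedge F$ for large $k$, and on
$\Lambda^2F$ when $n=5$.

\emph{Type $(4,2)$.} Take $A=A_2\oplus A_2$, and let $E$ and $F$ be the
eigenspaces for its two eigenvalues $\beta$ and $-\beta^{-1}$. Then
$E\wedge F=\ker(\Lambda^2A+1)$ is rational, and the eigenvalues on the
quotient are $\beta^{\pm2}$.

\emph{Type $(5,5)$.} Take $A$ to be the companion matrix of one of the
following two quintics $p_1$, borrowed from \cite[Table 1]{payne}:
\begin{align*}
p_1&=x^5+x^4-4x^3-3x^2+3x+1,\\
p_2&=(x^5+2x^4-5x^3-2x^2+4x-1)(x^5+2x^4-5x^3-13x^2-7x-1);\\[4pt]
p_1&=x^5-x^3-2x^2-2x-1,\\
p_2&=(x^5-x^4+3x^3-4x^2+3x-1)(x^5+2x^4+x^3-x^2-x-1).
\end{align*}
Each $p_2$ is a direct computation from Newton's identities and the
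formula $2\tr\Lambda^2A^k=(\tr A^k)^2-\tr A^{2k}$. Let $r$ be the first
factor of $p_2$. In both cases $p_1$ and $r$ are irreducible modulo $2$,
hence over $\Q$. An irreducible quintic has no root $\mu$ of modulus one.
Otherwise $\mu^{-1}=\overline\mu$ would be a root, so inversion would
permute the five roots and fix one of them, giving a root $\pm1$.

Let $\fraki$ be the image of $r(\Lambda^2A)$. It is rational and
invariant. It is proper because $r$ divides $p_2$, and nonzero because
$p_2$ has roots other than those of $r$. The eigenvalues on the quotient
are roots of $r$, so $\frakf_{5,2}/\fraki$ is Anosov. The first $p_1$ has
the five real roots $2\cos(2\pi k/11)$, $1\le k\le5$. The roots of the
second have product $1$ and sum of squares $2$. They are not all real,
since five real numbers with product $1$ have sum of squares at least $5$.
By Proposition~\ref{five}, we obtain $\frakp$ and $\frakp'$ respectively.
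\end{proof}

\section{Proof of the main theorem}\label{summary}

\begin{proof}[Proof of Theorem \ref{main}]
Part \eqref{lowdim} is the combination of Propositions~\ref{three-four},
\ref{five} and~\ref{existence}.

In Part \eqref{twotrans}, the graph $\Gamma$ has an edge by~(a), and $G$
carries this edge to every pair of vertices. By~(b), $\Gamma$ is complete.
Proposition~\ref{presentation} now gives $\frakn\cong\frakf_{n_1,2}$.
\end{proof}

\end{document}
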